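\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\cC{{\cal C}}
\def\eps{\varepsilon}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Mod#1{\ ({\rm mod}\ #1)}
\def\pn{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Eclipses and Chebyshev parametrizations\\ of rational knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koseleff and Pecker proved that a rational knot with crossing number $N$ can be
written $x=T_3(t)$, $y=T_b(t)$, $z=C(t)$ with $b+\deg C=3N$, and with $b$ and $C$
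odd in the amphicheiral case. We give a short proof, with a closed formula for $C$.
The knot is read off from the planes $x={\rm const}$ in which its three strands are
collinear, and one trigonometric identity places these planes at will. The method
also shows that the lexicographic degree $(3,b,c)$ of every rational knot satisfies
$b+c=3N$.
\pn {\bf keywords:} rational knots, polynomial knots, Chebyshev polynomials,
eclipse sequences
\end{abstract}

\begin{center}
\parbox{12cm}{\small\tableofcontents}
\end{center}

\section{Introduction}
Every knot is the closure in ${\bf S}^3$ of a polynomial embedding $\RR\to\RR^3$
(Vassiliev \cite{Va}, Shastri \cite{Sh}). For rational knots, that is, nontrivial
two-bridge knots, the degrees can be expressed in terms of the crossing number.
Let $T_n$ be the Chebyshev polynomial, $T_n(\cos\tau)=\cos n\tau$. If $3\nmid b$, a
diagram drawn on the plane curve $x=T_3(t)$, $y=T_b(t)$ is called a Chebyshev
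diagram $\cC(3,b)$. The main theorem of Koseleff and Pecker (\cite{KP1}, published
in \cite{KP2}) is the following.
\pn
{\bf Theorem \ref{main}.}\\
{\em A rational knot $K$ with crossing number $N$ has a nonsingular parametrization
$x=T_3(t)$, $y=T_b(t)$, $z=C(t)$, where $N<b<\frac32N$ and $C$ is a polynomial of
degree $3N-b$. If $K$ is amphicheiral, then $b$ and $C$ can be taken odd.}
\pn
Their proof develops a theory of continued fractions $[\pm1,\ldots,\pm1]$: a normal
form, a formula for the crossing number, and the symmetries of a monoid of
M\"obius transformations. An induction on diagrams then counts the sign changes of
the Gauss sequence, and this count gives $\deg C$.
\pn
The proof below needs none of these steps. A plane $x=\cos\theta$ cuts the knot in
a triangle. The knot type is determined, up to mirror image, by the moments when
this triangle is flat, or rather by the list of its middle vertices at these
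moments. The alternating diagram has $N-1$ such moments. On the other hand, for
$$y=T_b(t),\qquad z=\sum_{k=1}^N\lambda_k\,T_{|3k-b|}(t)$$
the area of the triangle is proportional to $\sum\lambda_k\sin k\theta$. So we
prescribe the $N-1$ zeros of this sum in $(0,\pi)$, and the degree $3N-b$ is visible
in the formula. We quote only the classification of rational knots and the
minimality of their alternating diagrams, both of which are also used in \cite{KP1}.
\pn
Coding a motion of three points by its collinear positions (eclipses, or syzygies),
and cancelling repeated letters, is an idea from the three-body problem; see
Montgomery \cite{Mo} and Moeckel and Montgomery \cite{MM}. Kin, Nakamura and Ogawa
\cite{KNO} applied it to the braids traced by three points on a Lissajous curve.
Our steps $d_k\in\{1,2\}$ correspond to the run lengths in the billiard words of
Cohen, Even-Zohar and Krishnan \cite{CEK}. The exchange $d_k\leftrightarrow3-d_k$
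and the resulting sum $3N$ occur, in other languages, in \cite{KP1} and \cite{CEK}.
What we add is to choose the eclipses first and to solve for the height function.
\pn
In section {\bf\ref{eclipses}} we attach a word to a knot, and in section
{\bf\ref{cheb}} we prove Theorem \ref{main} and give examples. Section
{\bf\ref{minimal}} is not needed for that proof. There we recover the two
complements given in \cite{KP1}.
\pn
{\bf Theorem \ref{gauss}.}\\
{\em The integer $b$ that we construct is the least one for which $K$ has a diagram
$\cC(3,b)$. The Gauss sequence of any such minimal diagram has $3N-b$ sign changes.}
\pn
The lexicographic degree of a knot is the least degree of its polynomial
parametrizations, for the lexicographic order. Brugall\'e, Koseleff and Pecker
\cite{BKP} proved the next statement for $N\le11$ and for some extreme values of
$b$, and left the general case open. We know of no earlier proof.
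\pn
{\bf Theorem \ref{lex}.}\\
{\em The lexicographic degree $(3,b,c)$ of a rational knot with crossing number $N$
satisfies $b+c=3N$.}
\pn
The separate results of \cite{KP1} on curves with $x=T_4(t)$ are not discussed here.

\section{Eclipses and rational knots}\label{eclipses}
A {\em trigonal knot} is a long knot with a continuous one-to-one parametrization
$(T_3(t),y(t),z(t))$. We identify each plane $x={\rm const}$ with $\CC$ by $p=y+iz$.
For $0\le\theta\le\pi$, the plane $x=\cos\theta$ meets the knot at the points
$p_j(\theta)$ with parameters
$$t_j=\cos\tau_j,\qquad\tau_j=\frac{\theta+2\pi j}3,\qquad j=0,1,2 .$$
We say that $p_j$ describes the {\em strand} $j$, and we read $j$ modulo $3$.
Strands $1$ and $2$ are joined at $\theta=0$, strands $0$ and $2$ are joined at
$\theta=\pi$, and there is no other coincidence. Strand $0$ continues to $x=+\infty$
and strand $1$ to $x=-\infty$. Hence
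$$\rho(\theta)=\frac{p_2-p_0}{p_1-p_0}$$
is a path from $1$ to $0$, which avoids $0$ and $1$ for $0<\theta<\pi$. The sign of
$\Im\rho$ is the orientation of the triangle $p_0p_1p_2$.

\subsection{The word of a trigonal knot}
\begin{definition}
An {\em eclipse} is a value $\theta\in(0,\pi)$ at which $p_0,p_1,p_2$ are collinear.
Its {\em letter} is the index of the middle point. Thus the letter is $0$, $2$ or
$1$ according as $\rho(\theta)$ lies in $(-\infty,0)$, $(0,1)$ or $(1,\infty)$.

The knot is {\em generic} if it has finitely many eclipses and $\Im\rho$ changes
sign at each of them. Its {\em word} is then the sequence of their letters, and its
{\em sign} is the sign of $\Im\rho$ near $\theta=0$.
\end{definition}

\begin{lemma}\label{word}
Two generic trigonal knots with the same word are isotopic if their signs agree,
and are mirror images of each other otherwise.
\end{lemma}
\Pf
As functions of $x$, the points $p_0$ and $p_1$ are defined for $x\ge-1$ and for
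$x\le1$ respectively. Extend them to $\RR$ so that $p_1-p_0$ is constant on each side
of $[-1,1]$. The orientation-preserving homeomorphism
$$(x,p)\mapsto\Bigl(x,\ \frac{p-p_0(x)}{p_1(x)-p_0(x)}\Bigr)$$
takes the knot to the union of the graph of $\rho$ and the half-lines
$[-1,\infty)\times\{0\}$ and $(-\infty,1]\times\{1\}$. So a homotopy of $\rho$, among
paths from $1$ to $0$ that avoid these two points in between, is an isotopy of the
knot. It keeps $x$ fixed, and extends to $\RR^3$ as for braids.

Let $\rho$ and $\rho'$ have the same word and the same sign. After reparametrizing
$\rho'$, they have the same eclipses. For each $\theta\in(0,\pi)$, the points
$\rho(\theta)$ and $\rho'(\theta)$ then lie in the same open half-plane, or in the
same interval of $\RR\setminus\{0,1\}$. These sets are convex, so
$(1-u)\rho+u\rho'$, $0\le u\le1$, is a homotopy of the required kind. Finally, the
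reflection $z\mapsto-z$ conjugates $\rho$. It keeps the word and changes the sign.
\EPf

\subsection{The word of Conway's normal form}
Let $n$ be odd and let $a_1,\ldots,a_n$ be positive integers. The normal form
$C(a_1,\ldots,a_n)$ consists of three strands, which we read in the direction of
increasing $\theta$. At every crossing, the strand in the middle position passes
over a neighbour and changes places with it. This neighbour is the lower one for
the first $a_1$ crossings, the upper one for the next $a_2$, and so on. At each end
the two upper strands are joined, and the lower one goes to infinity.

We use the following classical theorem. Its first part is Schubert's classification
(\cite{Sc}, \cite[Chapter 12]{BZ}), and its second part is the minimality of reduced
alternating diagrams (\cite{Ka,Mu,Th}).

\begin{theorem}\label{classical}
The rational knots are the knots given by normal forms with more than one crossing,
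and the sequence $(a_1,\ldots,a_n)$ is determined by the knot up to reversal. The
crossing number of the knot is $a_1+\cdots+a_n$.
\end{theorem}

A word $W=w_1\cdots w_m$ is {\em reduced} if $w_1=0$, $w_m=1$ and $w_{k+1}\ne w_k$
for all $k$. We put $W^*=(1-w_m)\cdots(1-w_1)$, with letters modulo $3$. A {\em word
of $K$} is the word of any generic trigonal knot isotopic to $K$.

\begin{proposition}\label{reduced}
A rational knot $K$ with crossing number $N$ has a reduced word $W$ with $N-1$
letters, and its only reduced words are $W$ and $W^*$. If $K$ is amphicheiral, then
$W^*=W$ and $N$ is even.
\end{proposition}
\Pf
Take a normal form of $K$, and divide $[0,\pi]$ into $N$ intervals, one for each
crossing. Over each interval, let the overpassing strand arch through $z>0$ while
the other two stay in the plane $z=0$. The eclipses of this trigonal knot are the
$N-1$ points of division. Over each interval, the sign of $\Im\rho$ is the signature
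of the order (upper, middle, lower) in which the strands $0,1,2$ enter it. Each
crossing is a transposition, so the knot is generic. Its word $W$ lists the
successive middle strands. It is reduced, since every crossing changes the middle
strand, the first one brings strand $0$ to the middle, and the last one takes strand
$1$ out of it. Let $s$ be the sign.

Conversely, any reduced word and any sign come from exactly one normal form. The
sign selects the initial order, $(1,2,0)$ or $(2,1,0)$. The $k$-th crossing must
bring $w_k$ to the middle, and the last one takes strand $1$ to the bottom.

Reversing $(a_1,\ldots,a_n)$ amounts to reading the successive orders backwards, with
the names $0$ and $1$ exchanged. This replaces $(W,s)$ by $(W^*,(-1)^{N+1}s)$. By
Lemma \ref{word} and Theorem \ref{classical}, these two pairs are the only ones with
a reduced word that represent $K$. If $K$ is amphicheiral, then $(W,-s)$ also
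represents $K$, so it is the second pair.
\EPf

\section{Chebyshev parametrizations of rational knots}\label{cheb}
Let $b$ be a positive integer not divisible by $3$, and let $y=T_b(t)$. We put
$$J_n=\Bigl(\frac{n\pi}b,\frac{(n+1)\pi}b\Bigr),\qquad0\le n\le b-1 .$$

\subsection{Prescribing the eclipses}
\begin{lemma}\label{middle}
The ordinates $y(t_j)$ are never all equal, and they are distinct exactly when
$\theta$ lies in some $J_n$. An eclipse in $J_n$ has the letter $b(n-1)$ modulo $3$.
\end{lemma}
\Pf
The ordinates $\cos b\tau_j$ are the real parts of the vertices $e^{ib\tau_j}$ of an
equilateral triangle. Two of them are equal exactly when the third vertex is real,
that is, when $b\theta/\pi$ is an integer. So their order is constant on $J_n$. At
the midpoint of $J_n$ we have $b\tau_j=(n+\frac12+2bj)\frac\pi3$, and the middle
ordinate is the one that vanishes. It is given by $n+2bj\equiv1$, that is,
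$j\equiv b(n-1)\Mod3$.
\EPf

\begin{lemma}\label{height}
Let $\theta_1<\cdots<\theta_{r-1}$ be points of $J_0\cup\cdots\cup J_{b-1}$. Define
$\lambda_1,\ldots,\lambda_r$ and $C$ by
$$Q(\theta)=\sin\theta\prod_{k=1}^{r-1}(\cos\theta-\cos\theta_k)
=\sum_{k=1}^r\lambda_k\sin k\theta,\qquad C=\sum_{k=1}^r\lambda_k\,T_{|3k-b|} .$$
Then $(T_3,T_b,C)$ is a nonsingular generic trigonal knot, whose eclipses are the
$\theta_k$. If $2b\le3r$, then $\deg C=3r-b$.
\end{lemma}
\Pf
Let $P(\theta)=\sum\lambda_k\cos k\theta$. Since $3\tau_j\equiv\theta\Mod{2\pi}$, we have
\begin{equation}\label{key}
C(t_j)=\sum_k\lambda_k\cos(k\theta-b\tau_j)=P(\theta)\cos b\tau_j+Q(\theta)\sin b\tau_j .
\end{equation}
So $p_0p_1p_2$ is the image of the equilateral triangle $(e^{ib\tau_j})$ under the
linear map $(u,v)\mapsto(u,Pu+Qv)$, whose determinant is $Q(\theta)$. In $(0,\pi)$ it
is therefore flat exactly at the $\theta_k$, and it changes orientation there.

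At the $\theta_k$ the three ordinates are distinct, and at $\theta=0,\pi$ they are
not all equal. Hence the curve is one-to-one. It is immersed, because $T_3'$ vanishes
only at $\pm\frac12$, where $T_b'\ne0$. Finally $\lambda_r\ne0$, and if $2b\le3r$ then
$|3k-b|<3r-b$ for $1\le k<r$.
\EPf

\subsection{The main theorem}
\begin{theorem}[Koseleff and Pecker]\label{main}
A rational knot $K$ with crossing number $N$ has a nonsingular parametrization
$x=T_3(t)$, $y=T_b(t)$, $z=C(t)$, where $N<b<\frac32N$ and $C$ is a polynomial of
degree $3N-b$. If $K$ is amphicheiral, then $b$ and $C$ can be taken odd.
\end{theorem}
\Pf
Let $W=w_1\cdots w_{N-1}$ be a reduced word of $K$. For $\eps=\pm1$, define the steps
$d_k^\eps\in\{1,2\}$ and the integer $b_\eps$ by
$$\eps\,d_k^\eps\equiv w_{k+1}-w_k\Mod3,\qquad b_\eps=3+d_1^\eps+\cdots+d_{N-2}^\eps .$$
Since $w_{N-1}-w_1=1$, we have $b_\eps\equiv\eps\Mod3$. Since $d_k^++d_k^-=3$, we have
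$b_++b_-=3N$. Let $b=b_\eps$ be the smaller of these two distinct integers, and write
$d_k=d_k^\eps$. Then $N<b<\frac32N$.

For $1\le k\le N-1$ put
$$n_k=1+d_1+\cdots+d_{k-1},\qquad\theta_k=\Bigl(n_k+\frac12\Bigr)\frac\pi b .$$
Then $n_{N-1}=b-2$, $\theta_k\in J_{n_k}$ and $b(n_k-1)\equiv w_k\Mod3$. Lemma
\ref{height}, with $r=N$, gives a polynomial $C$ of degree $3N-b$. By Lemma
\ref{middle} the knot $(T_3,T_b,C)$ has the word $W$. By Lemma \ref{word} it is $K$,
after replacing $C$ by $-C$ if necessary.

If $K$ is amphicheiral, then $N$ is even and $W^*=W$, so that $d_k=d_{N-1-k}$. Hence
$\sum d_k$ is even and $b$ is odd. Moreover $n_k+n_{N-k}=b-1$, that is,
$\theta_{N-k}=\pi-\theta_k$. As $N-1$ is odd, we get $Q(\pi-\theta)=-Q(\theta)$, so
$\lambda_k=0$ for odd $k$. All the remaining indices $|3k-b|$ are odd, and so is $C$.
\EPf

\begin{remark}
The term $P\cos b\tau$ in (\ref{key}) is a shear and has no effect on the knot. Its
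role is to cancel the high frequencies of $Q(3\tau)\sin b\tau$, which alone would have
degree $3N+b$.
\end{remark}

\subsection{Examples}
Any choice of points $\theta_k\in J_{n_k}$ gives the word $W$, and a good choice
makes $C$ very short.

\begin{example}[The stevedore knot]
The knot $C(4,1,1)$ has $N=6$ and $W=02021$. For $\eps=-1$ the steps are $1,2,1,1$, so
$b=8$ and $(n_k)=(1,2,4,5,6)$. The function
$2\sin6\theta-\sin3\theta=\sin3\theta\,(4\cos3\theta-1)$ vanishes for
$8\theta/\pi\approx1.12,\ 2.67,\ 4.21,\ 5.33,\ 6.45$. Up to mirror image, the knot is
therefore
$$x=T_3(t),\qquad y=T_8(t),\qquad z=2T_{10}(t)-t .$$
\end{example}

\begin{example}[Harmonic knots]
Let $b+c=3N$, with $3,b,c$ pairwise coprime and $b<c<2b$. The knot $(T_3,T_b,T_c)$
corresponds to $Q=\sin N\theta$, so $n_k=\lfloor kb/N\rfloor$. Since $1<b/N<2$, these
integers go from $1$ to $b-2$ by steps of $1$ or $2$. The word is thus reduced, the
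crossing number is $N$, and $\{b,c\}=\{b_+,b_-\}$ is determined by the knot. This
recovers the uniqueness in the classification of these knots in \cite{KP1}.
\end{example}

\section{Minimality of the degrees}\label{minimal}
In this section $K$ is a rational knot with crossing number $N$.

\begin{lemma}\label{subword}
If a trigonal knot isotopic to $K$ has finitely many eclipses, then $N-1$ of them
spell, in their order, a reduced word of $K$.
\end{lemma}
\Pf
We remove eclipses by homotopies of $\rho$, as in Lemma \ref{word}. Where $\Im\rho$
vanishes without changing sign, we push $\rho$ off the real axis. If two consecutive
eclipses have the same letter, we push the arc between them across the corresponding
real interval. If the first letter is not $0$, the initial arc joins $1$ to an
interval with endpoint $1$, and we push it across this interval. We do the same with
the final arc if the last letter is not $1$. When no move is left, the word is reduced
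or empty. In the second case $\rho$ is homotopic to the real segment from $1$ to $0$,
and $K$ would be trivial. Proposition \ref{reduced} gives the number of letters.
\EPf

\subsection{Polynomial parametrizations}
Consider a polynomial parametrization of $K$ of degree $(3,b,c)$. Its first coordinate
is not monotonic, so affine changes of $t$ and $x$ turn it into $T_3$. We can write
uniquely
$$y=A_0(x)+A_1(x)\,t+A_2(x)\,t^2,\qquad z=B_0(x)+B_1(x)\,t+B_2(x)\,t^2,$$
and we put $\Delta=A_1B_2-A_2B_1$. Comparing degrees in $t$, we get
\begin{equation}\label{deg}
3\deg\Delta+3\le b+c,\quad\hbox{with equality if }\{b,c\}\equiv\{1,2\}\Mod3 .
\end{equation}
The determinant with rows $(1,y(t_j),z(t_j))$ is $\Delta(\cos\theta)$ times the
Vandermonde determinant of $t_0,t_1,t_2$. So the eclipses correspond to the roots of
$\Delta$ in $(-1,1)$. Also $\Delta\ne0$, for otherwise $\rho$ is real and $K$ is
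trivial. Lemma \ref{subword} gives $\deg\Delta\ge N-1$, and (\ref{deg}) yields at once
a result of \cite[Theorem 2.5]{BKP}.

\begin{proposition}\label{lower}
Every polynomial parametrization of $K$ of degree $(3,b,c)$ satisfies $b+c\ge3N$.
\end{proposition}

\begin{theorem}\label{lex}
The lexicographic degree $(3,b,c)$ of $K$ satisfies $b+c=3N$.
\end{theorem}
\Pf
Take a parametrization of this degree, with $x=T_3$. We have $b\ge3$ since $K$ is
nontrivial. Also $3\nmid b$, or we could subtract from $y$ a multiple of $x^{b/3}$.
Adding small multiples of $t$ and $t^2$ to $y$ does not change the knot, and makes
$A_1$ and $A_2$ coprime. Then the three ordinates are never all equal for
$0<\theta<\pi$. So at every eclipse they are distinct, and they determine its letter.

Let $x_1,\ldots,x_{N-1}$ be the abscissae of eclipses that spell a reduced word of $K$.
By B\'ezout's identity there is a new height function $z=B_1(x)t+B_2(x)t^2$ for which
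$\Delta=\prod(x-x_k)$. The new curve is nonsingular: over the $x_k$ the ordinates are
distinct and $x'\ne0$, and elsewhere $t$ is recovered from
$$\Delta(x)\,t=B_2(x)\bigl(y-A_0(x)\bigr)-A_2(x)\,z .$$
It is generic and has the chosen word. After changing the sign of $z$ if necessary,
it is $K$.

Subtracting multiples of $x^i$ and $x^iy$ from $z$ changes neither $\Delta$ nor the
knot. We do this as long as it lowers the degree, and call $c'$ the final degree. Then
$3\nmid c'$. We have $c'\ge b$, since $(x,z,-y)$ also parametrizes $K$, and therefore
$c'\not\equiv b\Mod3$. By (\ref{deg}), $b+c'=3N$. Since $c\le c'$, Proposition
\ref{lower} completes the proof.
\EPf

\subsection{Chebyshev diagrams}
The Gauss sequence of a diagram has one sign for each passage through a crossing, in
the order of the parameter: $+$ for an overpass and $-$ for an underpass.

\begin{theorem}[Koseleff and Pecker]\label{gauss}
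The integer $b=\min(b_+,b_-)$ is the least one for which $K$ has a diagram
$\cC(3,b)$. The Gauss sequence of any such minimal diagram has $3N-b$ sign changes.
\end{theorem}
\Pf
Let $K$ have a diagram $\cC(3,b')$, with $b'\equiv\eps\Mod3$. Realize it by a
polynomial height function, so that there are finitely many eclipses. By Lemma
\ref{subword}, some of them spell $W$ or $W^*$. These two words have the same steps in
opposite orders, so we may suppose that it is $W$. The ordinates are not all equal, so
they are distinct at each eclipse. Our eclipses thus lie in intervals
$J_{n_1},\ldots,J_{n_{N-1}}$ (relative to $b'$), with
$0\le n_1\le\cdots\le n_{N-1}\le b'-1$ and $b'(n_k-1)\equiv w_k\Mod3$. These
congruences give
\begin{equation}\label{ineq}
n_1\ge1,\qquad n_{k+1}-n_k\ge d_k^\eps,\qquad n_{N-1}\le b'-2 .
\end{equation}
Hence $b'\ge b_\eps\ge b$.

Now let $b'=b$. The crossings occur at $\theta=n\pi/b$, $0<n<b$, between two strands
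with opposite nonzero values of $\sin b\tau_j$. By (\ref{key}), the Gauss sign at
$t=\cos\tau$ for the height function of Lemma \ref{height} is the sign of
$Q(3\tau)\sin b\tau$. So, up to a global sign, our diagram is given by a function $Q$
with at most one zero in each of $J_1,\ldots,J_{b-2}$, and none in $J_0$ or $J_{b-1}$.
All the inequalities (\ref{ineq}) are now equalities. Hence $J_1$ and $J_{b-2}$ contain
eclipses, and so does at least one of any two consecutive intervals. By Lemma
\ref{middle} the whole word is reduced, so $Q$ has exactly $N-1$ zeros in $(0,\pi)$.

The crossing parameters are $\tau=m\pi/(3b)$, where $0<m<3b$ and $m$ is divisible
neither by $3$ nor by $b$. In the gaps between them, $Q(3\tau)$ has $3N-1$ zeros and
$\sin b\tau$ has $b-1$ zeros, all simple. Measuring lengths by $m$, there are three
kinds of gaps.
\begin{itemize}
\item A gap of length $1$ lies over one interval $J_n$. It contains at most one zero
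of $Q(3\tau)$, and none of $\sin b\tau$.
\item A gap of length $2$ lies over two consecutive intervals. It contains one or two
zeros of $Q(3\tau)$, and one of $\sin b\tau$.
\item The gaps around $m=b$ and $m=2b$ have length $3$. Each passes twice over an end
interval and once over its neighbour. It contains two zeros of $Q(3\tau)$, and one of
$\sin b\tau$.
\end{itemize}
In every gap the first count exceeds the second by $0$ or $1$, and by $1$ exactly when
the Gauss sign changes. The number of sign changes is therefore
$(3N-1)-(b-1)=3N-b$.
\EPf

\begin{thebibliography}{KNO}
\bibitem[BKP]{BKP}
E. Brugall\'e, P.-V. Koseleff, D. Pecker, {\it The lexicographic degree of the first
two-bridge knots}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 29} (2020), 761--793.

\bibitem[BZ]{BZ}
G. Burde, H. Zieschang, {\it Knots}, 2nd edition, de Gruyter, 2003.

\bibitem[CEK]{CEK}
M. Cohen, C. Even-Zohar, S. R. Krishnan, {\it Crossing numbers of random two-bridge
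knots}, arXiv:1606.00277.

\bibitem[Ka]{Ka}
L. H. Kauffman, {\it State models and the Jones polynomial}, Topology {\bf 26} (1987),
395--407.

\bibitem[KNO]{KNO}
E. Kin, H. Nakamura, H. Ogawa, {\it Lissajous 3-braids}, arXiv:2008.00585.

\bibitem[KP1]{KP1}
P.-V. Koseleff, D. Pecker, {\it Chebyshev diagrams for rational knots},
arXiv:0906.4083.

\bibitem[KP2]{KP2}
P.-V. Koseleff, D. Pecker, {\it Chebyshev diagrams for two-bridge knots},
Geom. Dedicata {\bf 150} (2011), 405--425.

\bibitem[MM]{MM}
R. Moeckel, R. Montgomery, {\it Realizing all free homotopy classes for the Newtonian
three-body problem}, arXiv:1412.2263.

\bibitem[Mo]{Mo}
R. Montgomery, {\it Infinitely many eclipses}, arXiv:math/0110300.

\bibitem[Mu]{Mu}
K. Murasugi, {\it Jones polynomials and classical conjectures in knot theory},
Topology {\bf 26} (1987), 187--194.

\bibitem[Sc]{Sc}
H. Schubert, {\it Knoten mit zwei Br\"ucken}, Math. Z. {\bf 65} (1956), 133--170.

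\bibitem[Sh]{Sh}
A. R. Shastri, {\it Polynomial representations of knots}, T\^ohoku Math. J. {\bf 44}
(1992), 11--17.

\bibitem[Th]{Th}
M. B. Thistlethwaite, {\it A spanning tree expansion of the Jones polynomial},
Topology {\bf 26} (1987), 297--309.

\bibitem[Va]{Va}
V. A. Vassiliev, {\it Cohomology of knot spaces}, in Theory of Singularities and its
Applications, Adv. Soviet Math. {\bf 1}, Amer. Math. Soc., 1990.
\end{thebibliography}
\end{document}
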